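\documentclass{amsart}

\usepackage{mathrsfs,amssymb,amsmath}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\nz}{{\mathbb N}}
\newcommand{\rz}{{\mathbb R}}
\newcommand{\sz}{{\mathbb S}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\scrL}{\mathscr{L}}
\newcommand{\scrS}{\mathscr{S}}
\newcommand{\wtbfS}{\widetilde{\mathbf{S}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spk}[1]{\langle#1\rangle}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[A short proof of the resolvent trace expansion]{A short proof of the
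resolvent trace expansion\\ in the Shubin class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seiler's resolvent trace expansion for pseudodifferential operators of Shubin
type is derived from the ordinary calculus without parameter. The normalized
trace is computed only up to a logarithmic error. The complete expansion then
follows by differentiating in the inverse spectral parameter and integrating
back. The elliptic operator may have any positive real order.
\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Shubin's calculus \cite[Chapter IV]{Shub} deals with pseudodifferential
operators on $\rz^n$ whose symbols treat $x$ and $\xi$ on an equal footing, the
model being the harmonic oscillator. Let $P$ and $Q$ be poly-homogeneous
operators in this calculus, of orders $d\in\nz$ and $\omega\in\rz$, and suppose
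that the principal symbol of $P$ omits the half-line $[0,+\infty)$. Seiler
\cite[Theorem 5.6]{Seil} proved that, if $\omega-dN<-2n$, then
\begin{equation}\label{eq:main}
 \Tr\big(Q(\lambda-P)^{-N}\big)\sim_{\lambda\to+\infty}
 \sum_{j=0}^{+\infty}c_j\lambda^{\frac{\omega+2n-j}{d}-N}
 +\sum_{\ell=0}^{+\infty}\big(c'_\ell\log\lambda+c''_\ell\big)\lambda^{-N-\ell}.
\end{equation}

On closed manifolds the corresponding result is due to Grubb and Seeley
\cite[Theorem 2.7]{GrSe}, who credit Agranovich \cite{Agra} with an earlier
complete expansion of the resolvent; see Loya \cite{Loya} for a geometric
approach. The weakly parametric calculus of \cite{GrSe} has been adapted to
other settings, for instance in \cite{LeLe}. Savin and Schrohe
\cite[Theorem 3.2]{SaSc} used it to prove \eqref{eq:main} when $-P$ has positive
principal symbol and $\omega$ is an integer, allowing also metaplectic and
Heisenberg--Weyl factors in $Q$. Seiler's proof rests on a new calculus whose
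homogeneous symbols have a controlled point singularity. In
\cite{GrSe,SaSc,Seil} the second series in \eqref{eq:main} comes from a second
asymptotic expansion, in the parameter, which is built into the symbols and has
to be carried through composition, inversion and integration.

We show that this second expansion is unnecessary. Put $t=1/\lambda$ and
$F(t)=\Tr\big(Q(1-tP)^{-N}\big)$. The proof has two steps:
\begin{itemize}
 \item Up to an error $O(|\log t|)$, the function $F$ is a finite sum of negative
  powers of $t$. At this precision every family that is bounded in trace norm can
  be discarded, so the ordinary composition formula suffices.
 \item The $k$-th derivative of $F$ is a multiple of
  $\Tr\big(QP^k(1-tP)^{-N-k}\big)$, to which the first step applies again.
  Integrating $k$ times determines $F$ up to $O(t^k|\log t|)$. The logarithms
  arise from integrating $1/t$, and the $c''_\ell$ are constants of integration.
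\end{itemize}
The result is Theorem \ref{thm:main}, which gives \eqref{eq:main} for every real
$d>0$. Its proof occupies Sections \ref{sec:03} and \ref{sec:04}, includes the
existence of the resolvent, and uses only the textbook facts listed in
Section \ref{sec:02}. We never need to know the symbol of the resolvent, or even
that it has one.

The first step is a simplified form of classical arguments. Approximating the
resolvent by powers of its principal symbol goes back to Seeley \cite{Seel}.
Finite expansions obtained from homogeneous symbols that are integrable at the
origin appear in Grubb's book \cite{Grub}. The second step has two precursors.
Grubb and Seeley differentiate \emph{symbols} with respect to the inverse
parameter \cite[Theorem 1.12]{GrSe}. Melrose \cite{Melr} and Lesch and Pflaum
\cite{LePf} define regularized traces by differentiating in a parameter, which
there lowers the order, and integrating back. What we add is the observation
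that differentiation in $t$ stays within the family of traces under
consideration, so that the finite expansion for all $Q$ and $N$ implies the
complete one. We are not aware of an earlier proof along these lines.

Section \ref{sec:05} is not needed for \eqref{eq:main}. It shows that the same
method gives Seiler's expansion for general symbols of his calculus
\cite[Theorem 3.3]{Seil}. The composition and parametrix theorems for that
calculus are neither used nor reproved here.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Symbols and operators of Shubin type}\label{sec:02}

Write $z=(x,\xi)\in\rz^{2n}$ and $\spk{z}=(1+|z|^2)^{1/2}$. Fix a smooth function
$\chi(z)$ with values in $[0,1]$ that vanishes near the origin and equals $1$ for
$|z|\ge1$. For $s\in\rz$, the estimates
 $$|\partial^\alpha_z a(z)|\lesssim\spk{z}^{s-|\alpha|},\qquad\alpha\in\nz_0^{2n},$$
define the Fr\'echet space $\Gamma^s_{1,0}$ of complex-valued symbols. The
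subspace $\Gamma^s$ of poly-homogeneous symbols consists of those $a$ for which
 $$a-\chi\sum_{j<J}a^{(s-j)}\in\Gamma^{s-J}_{1,0}\qquad\text{for all }J,$$
with $a^{(s-j)}$ smooth and positively homogeneous of degree $s-j$ on
$\rz^{2n}\setminus\{0\}$. Each symbol defines an operator
 $$[\op(a)u](x)=(2\pi)^{-n}\int e^{ix\xi}a(x,\xi)\widehat u(\xi)\,d\xi$$
on $\scrS=\scrS(\rz^n)$, which extends to $\scrS'$. We denote by $\calH^s$ the
Shubin--Sobolev space of all $u\in\scrS'$ with $\op(a)u\in L^2$ for every
$a\in\Gamma^s_{1,0}$, equipped with its usual Hilbert space topology. Thus
$\calH^0=L^2$, and $\scrS=\bigcap_s\calH^s$ is dense in each $\calH^s$.

We use three standard facts, see \cite[Chapter IV]{Shub} and
\cite[Chapters 1, 2, 4]{NiRo}.
\begin{itemize}
 \item[(S1)] $\op(a)\op(b)=\op(a\#b)$, where for every $L\in\nz_0$ the bilinear map
  $$(a,b)\mapsto a\#b-\sum_{|\alpha|<L}\frac1{\alpha!}
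    (\partial^\alpha_\xi a)(D^\alpha_x b)$$
  is continuous from $\Gamma^r_{1,0}\times\Gamma^s_{1,0}$ to
  $\Gamma^{r+s-2L}_{1,0}$. In particular, $\Gamma^r\#\Gamma^s\subset\Gamma^{r+s}$.
 \item[(S2)] The map $\op:\Gamma^r_{1,0}\to\scrL(\calH^{s+r},\calH^s)$ is
  continuous. If $a\in\Gamma^r_{1,0}$ satisfies $|a(z)|\gtrsim|z|^r$ for large
  $|z|$, then $u\in\scrS'$ and $\op(a)u\in\calH^s$ imply $u\in\calH^{s+r}$.
 \item[(S3)] If $r<-2n$, the embedding $\calH^{-r}\hookrightarrow L^2$ is of trace
  class, and $\Tr\op(a)=(2\pi)^{-n}\int a(z)\,dz$ for all $a\in\Gamma^r_{1,0}$.
\end{itemize}
By (S2) and (S3), a bounded subset of $\Gamma^r_{1,0}$ with $r<-2n$ gives a set of
operators that is bounded in trace norm.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two lemmas on asymptotic expansions}\label{sec:03}

From now on, $O$-terms in the variable $t$ refer to the limit $t\to0^+$.

\begin{lemma}\label{lem:scaling}
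Let $d>0$, $M\ge0$ and $\beta-dM<-m$. Let $h$ be continuous on
$(\rz^m\setminus\{0\})\times(0,+\infty)$ with
 $$h(rz,r^{-d}t)=r^\beta h(z,t)\quad(r>0),\qquad
   |h(z,t)|\lesssim|z|^\beta(1+t|z|^d)^{-M}.$$
Then
 $$\int_{|z|\ge1}h(z,t)\,dz=
 \begin{cases}
  t^{-(\beta+m)/d}\int_{\rz^m}h(z,1)\,dz+O(1)&:\beta>-m,\\
  O(|\log t|)&:\beta=-m,\\
  O(1)&:\beta<-m.
 \end{cases}$$
\end{lemma}
\begin{proof}
If $\beta>-m$, including the unit ball changes the integral by $O(1)$; then
substitute $z=t^{-1/d}y$. If $\beta=-m$, then $M>0$ and the integral is bounded by
a multiple of
 $$\int_1^{+\infty}(1+tr^d)^{-M}\,\frac{dr}{r}
   =\frac1d\int_t^{+\infty}(1+s)^{-M}\,\frac{ds}{s}=O(|\log t|).$$
If $\beta<-m$, then $|z|^\beta$ is integrable over $|z|\ge1$.
\end{proof}

\begin{lemma}\label{lem:integration}
Let $\kappa_0<\kappa_1<\ldots$ tend to $+\infty$ and let $F$ be smooth on
$(0,t_0]$. Suppose that for every large integer $k$ there are constants $c_{jk}$
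with
\begin{equation}\label{eq:derivative}
 F^{(k)}(t)=\sum_{\kappa_j<k}c_{jk}t^{\kappa_j-k}+O(|\log t|).
\end{equation}
Then there are constants $c_j$, $c'_\ell$, $c''_\ell$ such that, for every large $k$,
\begin{equation}\label{eq:integrated}
 F(t)=\sum_{\kappa_j<k}c_jt^{\kappa_j}
 +\sum_{\ell=0}^{k-1}\Big(c'_\ell\log\frac1t+c''_\ell\Big)t^\ell+O(t^k|\log t|).
\end{equation}
Moreover, $c'_\ell=0$ unless $\ell$ is one of the $\kappa_j$.
\end{lemma}
\begin{proof}
The remainder $e(t)$ in \eqref{eq:derivative} is the $k$-th derivative of
 $$\frac1{(k-1)!}\int_0^t(t-s)^{k-1}e(s)\,ds=O(t^k|\log t|).$$
The power $t^{\kappa-k}$ is the $k$-th derivative of a multiple of
$t^\kappa\log t$ if $\kappa\in\{0,\ldots,k-1\}$, and of a multiple of $t^\kappa$
otherwise. Since $F^{(k)}$ determines $F$ up to a polynomial of degree less than
$k$, we obtain \eqref{eq:integrated}, with $c_j=0$ whenever $\kappa_j\in\nz_0$.
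The coefficients do not depend on $k$, because a non-trivial linear combination
of distinct functions $t^\kappa$ and $t^\kappa\log t$ with $\kappa<k$ is never
$O(t^k|\log t|)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The resolvent and its trace}\label{sec:04}

Throughout this section, $P=\op(p_0)$ with $p_0\in\Gamma^d$ for a real number
$d>0$, and the principal symbol $\sigma=p_0^{(d)}$ is assumed to satisfy
\begin{itemize}
 \item[(E)] $\sigma(z)\notin[0,+\infty)$ for all $z\neq0$.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Approximation of the resolvent}\label{sec:04.1}

By compactness of the unit sphere, $|\arg(-\sigma)|\le\theta$ for some
$\theta<\pi$. Using the principal branch of the logarithm, put
$p=-\exp(\chi\log(-\sigma))$. This function is smooth and nowhere zero on
$\rz^{2n}$, equals $\sigma$ for $|z|\ge1$, and satisfies $|\arg(-p)|\le\theta$.
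Hence $p^{\pm1}\in\Gamma^{\pm d}$ and $p_0-p\in\Gamma^{d-1}$. Since
$|1+\zeta|\ge\cos(\theta/2)(1+|\zeta|)$ for $|\arg\zeta|\le\theta$, the function
 $$w(z,t)=(1-tp(z))^{-1},\qquad t\ge0,$$
satisfies $|w|\lesssim(1+t\spk{z}^d)^{-1}$. Moreover,
\begin{equation}\label{eq:w}
 tw=\frac{w-1}{p},\qquad \partial_{z_i}w=\frac{\partial_{z_i}p}{p}\,(w^2-w).
\end{equation}

\begin{definition}
For $s\in\rz$ and $M\in\nz_0$, let $\calP^s_M$ be the space of finite sums
$\sum_{i\ge M}\gamma_i(z)w(z,t)^i$ with coefficients $\gamma_i\in\Gamma^s$
independent of $t$.
\end{definition}

Clearly $\calP^{s-1}_M\subset\calP^s_M$, and \eqref{eq:w} gives
\begin{equation}\label{eq:rules}
 tw\,\calP^s_M\subset\calP^{s-d}_M,\qquad
 \partial^\alpha_z\calP^s_M\subset\calP^{s-|\alpha|}_M.
\end{equation}
Therefore every $a\in\calP^s_M$ satisfies
\begin{equation}\label{eq:estimate}
 |\partial^\alpha_z a(z,t)|\lesssim\spk{z}^{s-|\alpha|}(1+t\spk{z}^d)^{-M}.
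\end{equation}
Thus $a(\cdot,t)$ is bounded in $\Gamma^s_{1,0}$ for $t\ge0$, and it belongs to
$\Gamma^{s-dM}_{1,0}$ for each fixed $t>0$. We usually omit $t$ from the notation.

By (S1), the linear map
 $$Tc:=c\#p_0-cp=c\,(p_0-p)+(c\#p_0-cp_0)$$
is continuous from $\Gamma^{s-d}_{1,0}$ to $\Gamma^{s-1}_{1,0}$ for every $s$.
Since $aw(1-tp)=a$, we have for any symbol $a$
\begin{equation}\label{eq:key}
 \op(aw)(1-tP)=\op(a)-\op\big(T(taw)\big).
\end{equation}

\begin{lemma}\label{lem:resolvent}
There is a $t_0>0$ such that $1-tP:\calH^{s+d}\to\calH^s$ is an isomorphism for all
$0<t\le t_0$ and $s\ge0$. Its inverse $R=R(t)$ is bounded in $\scrL(L^2)$
uniformly in $0<t\le t_0$.
\end{lemma}
\begin{proof}
Let $\eps=\min(1,1/d)$. From $1+y\ge y^{1-\eps}$ for $y>0$ we get
$t(1+t\spk{z}^d)^{-1}\le t^\eps\spk{z}^{1-d}$. So \eqref{eq:estimate} shows that
$tw=O(t^\eps)$ in $\Gamma^{1-d}_{1,0}$, and hence $T(tw)=O(t^\eps)$ in
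$\Gamma^0_{1,0}$. By \eqref{eq:key} with $a=1$ and by (S2),
 $$\op(w)(1-tP)=1-E,\qquad\|E\|_{\scrL(L^2)}=O(t^\eps).$$
Using $p_0\#c-pc$ in place of $Tc$ gives likewise $(1-tP)\op(w)=1-E'$ with
$\|E'\|_{\scrL(L^2)}=O(t^\eps)$. For $t>0$ the operator $\op(w)$ maps $L^2$ to
$\calH^d$. Thus for small $t>0$ the map $1-tP:\calH^d\to L^2$ is injective and has
the right inverse $R=\op(w)(1-E')^{-1}$. This is uniformly bounded on $L^2$
because $w$ is bounded in $\Gamma^0_{1,0}$. The case $s>0$ follows from the
regularity statement in (S2), applied to $1-tp_0$.
\end{proof}

In particular, $R$ maps $\scrS$ to itself. For two families of operators on
$\scrS$, write $A\equiv B$ if $A-B$ extends to a family on $L^2$ that is bounded in
trace norm for $0<t\le t_0$. By the lemma, $A\equiv B$ implies $AR\equiv BR$.

\begin{lemma}\label{lem:division}
For every $a\in\calP^s_M$ there is a $b\in\calP^s_{M+1}$ with
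$\op(a)R\equiv\op(b)$.
\end{lemma}
\begin{proof}
If $s<-2n$, then $\op(a)\equiv0$ and we take $b=0$. By induction we may therefore
assume the assertion for $s-1$. Put $c=taw\in\calP^{s-d}_M$. By \eqref{eq:key},
 $$\op(a)R=\op(aw)+\op(Tc)R.$$
Choose $L\ge1$ with $s-2L<-2n$ and set
 $$a'=c\,(p_0-p)+\sum_{0<|\alpha|<L}\frac1{\alpha!}
   (\partial^\alpha_\xi c)(D^\alpha_x p_0).$$
Then $a'\in\calP^{s-1}_M$ by \eqref{eq:rules}, and $Tc-a'$ is bounded in
$\Gamma^{s-2L}_{1,0}$ by (S1). Hence $\op(Tc)R\equiv\op(a')R\equiv\op(b')$ for some
$b'\in\calP^{s-1}_{M+1}$. Take $b=aw+b'$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The trace expansion}\label{sec:04.2}

We first determine the divergent powers.

\begin{proposition}\label{prop:finite}
Let $Q=\op(q)$ with $q\in\Gamma^\omega$, $\omega\in\rz$, and let $N\in\nz$ satisfy
$\omega-dN<-2n$. Then $QR^N$ is of trace class and, for suitable constants $C_j$,
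 $$\Tr(QR^N)=\sum_{\kappa_j<0}C_jt^{\kappa_j}+O(|\log t|),\qquad
   \kappa_j=\frac{j-\omega-2n}{d},\quad j\in\nz_0.$$
\end{proposition}
\begin{proof}
Since $q\in\calP^\omega_0$, applying Lemma \ref{lem:division} $N$ times gives an
$a\in\calP^\omega_N$ with $QR^N\equiv\op(a)$. For fixed $t>0$ the symbol $a$ has
order $\omega-dN<-2n$. So $QR^N$ is of trace class by (S3), and
 $$\Tr(QR^N)=(2\pi)^{-n}\int a(z,t)\,dz+O(1).$$
Consider one summand $\gamma w^i$ of $a$, where $\gamma\in\Gamma^\omega$ and
$i\ge N$. Fix $J\in\nz$ with $\omega-J<-2n$. As $w$ is bounded and $p=\sigma$ for
$|z|\ge1$,
\begin{equation}\label{eq:summand}
 \int\gamma w^i\,dz=\sum_{j<J}\int_{|z|\ge1}
 \gamma^{(\omega-j)}(z)(1-t\sigma(z))^{-i}\,dz+O(1).
\end{equation}
Now apply Lemma \ref{lem:scaling} with $m=2n$, $\beta=\omega-j$ and $M=N$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $P=\op(p_0)$, where $p_0\in\Gamma^d$, $d>0$, satisfies {\rm(E)}. Let $Q=\op(q)$
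with $q\in\Gamma^\omega$, $\omega\in\rz$, and let $N\in\nz$ satisfy
$\omega-dN<-2n$. Then, for all large $\lambda>0$, the operator
$\lambda-P:\calH^d\to L^2$ is invertible and $Q(\lambda-P)^{-N}$ is of trace class.
Its trace has the expansion \eqref{eq:main}.
\end{theorem}
\begin{proof}
Since $(\lambda-P)^{-1}=\lambda^{-1}R(1/\lambda)$, the first two assertions have
been proved, and the trace equals $\lambda^{-N}F(1/\lambda)$ with
$F(t)=\Tr(QR(t)^N)$.

Being the inverse of an affine family of isomorphisms, $R$ is a smooth function of
$t\in(0,t_0]$ with values in $\scrL(\calH^s,\calH^{s+d})$ for every $s\ge0$, and
$\partial_tR=RPR=PR^2$. Hence $QR^N$ is smooth with values in
$\scrL(L^2,\calH^{dN-\omega})$. By (S3) it is smooth in trace norm, and
\begin{equation}\label{eq:closed}
 F^{(k)}(t)=N(N+1)\cdots(N+k-1)\,\Tr\big(QP^kR^{N+k}\big).
\end{equation}
The symbol of $QP^k$ lies in $\Gamma^{\omega+kd}$, and
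$(\omega+kd)-d(N+k)=\omega-dN<-2n$. So Proposition \ref{prop:finite} applies to the
right-hand side of \eqref{eq:closed}, with $\kappa_j=(j-\omega-2n)/d$ replaced by
$\kappa_j-k$. This is exactly the hypothesis \eqref{eq:derivative} of
Lemma \ref{lem:integration}. Setting $t=1/\lambda$ in \eqref{eq:integrated} and
multiplying by $\lambda^{-N}$ gives \eqref{eq:main}.
\end{proof}

\begin{remark}
The proof also shows which coefficients are local. With the normalization $c_j=0$
for $\kappa_j\in\nz_0$, each $c_j$ and $c'_\ell$ is a finite linear combination of
integrals $\int h(z,1)\,dz$ from Lemma \ref{lem:scaling}, and these involve only
finitely many homogeneous components of $p_0$ and $q$. Only the constants of
integration $c''_\ell$ depend on the full symbols.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Relation with the calculus of Seiler}\label{sec:05}

Let $\delta,\nu\in\rz$ and $\rho=\delta-\nu$. By the definitions in
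\cite[Sections 2.2--2.4]{Seil}, a symbol of the class $\wtbfS^{\delta,\nu}$ is a
smooth function $a(z,\mu)$ on $\rz^m\times[0,+\infty)$ that can be written, for
every $J\in\nz_0$, as
 $$a=\chi(z)\sum_{j<J}a_j+r_J,$$
where, among other things, the following holds:
\begin{itemize}
 \item[a)] $a_j$ is smooth for $z\ne0$, $\mu\ge0$, and homogeneous of degree
  $\delta-j$ in $(z,\mu)$. The function
  $A_j(r,\phi)=r^{j-\nu}a_j(r\phi,\sqrt{1-r^2})$ extends smoothly to
  $[0,1)\times\sz^{m-1}$.
 \item[b)] For every $k\in\nz_0$ there is a decomposition
  $r_J=\sum_{i<k}b_i(z)|(z,\mu)|^{\rho-i}+e$ on $\mu\ge1$ with
  $$|b_i(z)|\lesssim\spk{z}^{\nu-J+i},\qquad
    |\partial^l_\mu e(z,\mu)|\lesssim\spk{z}^{\nu-J+k}|(z,\mu)|^{\rho-k-l}
    \quad(l\in\nz_0).$$
\end{itemize}
These two properties already imply \cite[Theorem 3.3]{Seil}.

\begin{theorem}
Let $a$ be as above with $\delta<-m$. Then
 $$\int_{\rz^m}a(z,\mu)\,dz\sim_{\mu\to+\infty}
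   \sum_{j=0}^{+\infty}c_j\mu^{\delta+m-j}
   +\sum_{\ell=0}^{+\infty}\big(c'_\ell\log\mu+c''_\ell\big)\mu^{\delta-\nu-\ell}.$$
\end{theorem}
\begin{proof}
Write $f^*(z,t)=t^\rho f(z,1/t)$ and $F(t)=\int a^*(z,t)\,dz$ for $0<t\le1$. By b)
with $J=k=0$, we may differentiate $F$ under the integral sign. In view of
Lemma \ref{lem:integration}, it suffices to verify \eqref{eq:derivative} with
$\kappa_j=j-\nu-m$ for each $k\ge\rho$. Fix such a $k$ and some $J>\nu+k+m$.

The remainder $r_J$ contributes $O(1)$ to $F^{(k)}$. Indeed,
$(|(z,\mu)|^{\rho-i})^*=t^i\spk{tz}^{\rho-i}$, and for $i<k$ the Leibniz rule
bounds its $k$-th $t$-derivative by a multiple of $|z|^{k-i}\spk{tz}^{\rho-k}$.
Moreover, $\partial^k_te^*$ is a linear combination of the functions
$t^{\rho-k}(\mu^l\partial^l_\mu e)(z,1/t)$ with $l\le k$. So b) gives the
integrable bound
 $$|\partial^k_tr_J^*|\lesssim\spk{z}^{\nu-J+k}\spk{tz}^{\rho-k}
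   \le\spk{z}^{\nu-J+k}.$$

By homogeneity, $a_j^*(z,t)=|z|^{\nu-j}g_j(t|z|,z/|z|)$, where
 $$g_j(s,\phi)=s^\rho a_j(\phi,1/s)=\spk{s}^\rho A_j\big(s/\spk{s},\phi\big).$$
Using the first expression for $s\ge1$ and the second for $s\le1$, we see that
$|\partial^k_sg_j|\lesssim(1+s)^{\rho-k}$. Thus $h=\partial^k_ta_j^*$ satisfies the
hypotheses of Lemma \ref{lem:scaling} with $d=1$, $\beta=\nu-j+k$ and $M=k-\rho$.
Since $\int_{|z|\le1}\chi h\,dz=O(1)$ and $-(\beta+m)=\kappa_j-k$, this proves
\eqref{eq:derivative}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
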